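\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\bG}{{\bf G}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bV}{{\bf V}}
\newcommand{\ba}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Counting $S$-integral points]{A short proof of the effective counting
of $S$-integral points on symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Benoist and Oh on the $S$-integral
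points of a symmetric variety over a global field of characteristic not $2$,
including the power saving over number fields.

The proof needs no polar decomposition of symmetric spaces, no resolution of
singularities and no $p$-adic cell decomposition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General overview}
The number of integral points of a symmetric variety in a large and regular
region is asymptotic to the volume of that region. Duke, Rudnick and Sarnak
\cite{DRS} proved this with automorphic forms. Eskin and McMullen \cite{EM},
following an idea from the thesis of Margulis \cite{Ma1}, derived it from
mixing and from a geometric fact that they called the wavefront property.
Eskin, Mozes and Shah \cite{EMS} gave a proof based on unipotent flows.

Benoist and Oh \cite{BO} extended the method of \cite{EM} to $S$-integral
points over global fields, with a power saving over number fields. Their
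argument is still the one in use; see for instance \cite[\S 2]{CHZ}. We keep
its outline and its spectral input, and we replace each of its three
difficult steps by an elementary one.

The first step is the wavefront property. In \cite{BO} it comes from the polar
decomposition of \cite{BO2} (see also \cite{DS}), which rests on the structure
theory of Helminck and Wang \cite{HW} and on a study of $\si$-stable flats in
buildings. The versions for spherical spaces in \cite{SV} and \cite{KKSS} also
go through a polar decomposition, obtained there by compactifying the space.
We apply the ordinary Cartan decomposition to $\si(g)^{-1}g$ and take a square
root. The main point is then the identity
$$(aba)_{ij}^2=b_{ij}\,(a^2ba^2)_{ij},$$
which holds for any matrix $b$ and any diagonal matrix $a$.

The second step is to thicken a non-compact orbit. In \cite{BO} this requires a
transversal, bounds on injectivity radii and a partition of unity with
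controlled derivatives. We convolve the orbital measure with a single bump
function on the group, so that injectivity plays no role.

The third step is the regularity of height balls. In \cite{BO} it is read off
from asymptotic expansions of their volumes, which use the theorems of
Hironaka, Jeanquartier and Denef; see also \cite{GN}. We prove a doubling
inequality by convexity and deduce the regularity from it by Fubini's theorem.

\subsection{Main results}
The setting is that of \cite{BO}.

\begin{quotation}
$K$ is a global field of characteristic not $2$, and $\bG$ is a connected,
simply connected, almost $K$-simple group with a $K$-involution $\si\neq 1$.
The group $\bG$ acts linearly on a vector space $\bV$ over $K$, and
$\bZ=z_0\bG\simeq\bH\ba\bG$ is a closed orbit with $z_0\in\bV_K$. The identity
component $\bH^0$ equals $(\bG^\si)^0$ and has no non-trivial $K$-character.
The finite set of places $S$ contains each infinite place at which $\bG$ is
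non-compact, and $\prod_{v\in S}\bG(K_v)$ is non-compact.
\end{quotation}

Put $G=\prod_{v\in S}\bG(K_v)$, $H=\prod_{v\in S}\bH(K_v)$ and
$Z=z_0G\simeq H\ba G$. The subscripts $\infty$ and $f$ denote the products over
the infinite and the finite places of $S$. Let $\Ga$ be a subgroup of finite
index in the group $\bG_{\mathcal O_S}$ of $S$-integral points. The spaces
$$X=\Ga\ba G,\qquad Y=(\Ga\cap H)\ba H\subset X$$
carry invariant probability measures $dx$ and $dy$ \cite[I.3.2.4]{Ma2}. These
determine Haar measures on $G$ and $H$, and $\vol$ denotes the quotient measure
on $Z$.

As in \cite{BO}, we use that $\Ga$ is irreducible, in the sense of section
\ref{secmix}. This is automatic unless $\Ga\ne\bG_{\mathcal O_S}$ and $G$ has a
compact non-archimedean factor. In that exceptional case the statements below,
like those of \cite{BO}, have to be read with $G$ replaced by an open subgroup
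of finite index. Remark \ref{remred} proves them in that form and shows that
nothing is lost.

\subsubsection*{{\bf Counting $S$-integral points}}
For a relatively compact Borel set $B\subset Z$ and a symmetric, relatively
compact, open neighborhood $U$ of $e$ in $G$, put
$$\textstyle\partial_UB=BU\setminus\bigcap_{u\in U}Bu .$$
A family of such sets $B_n$ is {\it well-rounded} if for each $\eps>0$ there is
$U$ with $\vol(\partial_UB_n)\le\eps\vol(B_n)$ for all $n$. Let $U_\eps$ be the
open ball of radius $\eps$ about $e$ for a left invariant Riemannian metric on
$G_\infty$. The family is {\it effectively well-rounded} if its members are
invariant under a compact open subgroup $U_f$ of $G_f$ and if, for some
$\lambda>0$,
$$\vol(\partial_{U_\eps U_f}B_n)\ll\eps^\lambda\vol(B_n)
\quad\text{uniformly in $n$ and in $0<\eps<1$.}$$

\begin{Thm}\label{thmain}
Let $B_n\subset Z$ be a well-rounded sequence with $\vol(B_n)\to\infty$.
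\begin{enumerate}
\item[(a)] One has $\#(z_0\Ga\cap B_n)\sim\vol(B_n)$.
\item[(b)] If $K$ is a number field and the sequence is effectively
well-rounded, then for some $\delta>0$
$$\#(z_0\Ga\cap B_n)=\vol(B_n)\bigl(1+O(\vol(B_n)^{-\delta})\bigr).$$
\end{enumerate}
\end{Thm}

These are Theorems 1.1 and 12.2 of \cite{BO} (we follow the numbering of the
arXiv version). The definition of effective well-roundedness given there has a
third condition, which we do not need.

The height of $z\in Z$ is $\Ht(z)=\prod_{v\in S}\|z_v\|_v$, with euclidean
norms at the infinite places and max norms at the finite ones. It is a proper
positive function on $Z$. Let $B(T)=\{z\in Z:\Ht(z)<T\}$. The next statement
is Corollary 1.2 and Theorem 1.3 of \cite{BO}.

\begin{Thm}\label{thheight}
As $T\to\infty$, one has $\#(z_0\Ga\cap B(T))\sim\vol(B(T))$. If $K$ is a
number field, then for some $\delta>0$
$$\#(z_0\Ga\cap B(T))=\vol(B(T))\bigl(1+O(T^{-\delta})\bigr).$$
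\end{Thm}

\subsubsection*{{\bf Equidistribution of $S$-integral points}}
Product sets give Theorems 1.4 and 1.7 of \cite{BO}. A partition
$S=S_0\sqcup S_1$ splits $Z$ as $Z_{S_0}\times Z_{S_1}$.

\begin{Cor}\label{corequi}
Let $\Omega\subset Z_{S_0}$ be a compact set of positive measure with
negligible boundary. Let $B_n\subset Z_{S_1}$ be a well-rounded sequence whose
measures tend to infinity. Then
$$\#(z_0\Ga\cap(\Omega\times B_n))\sim\vol(\Omega\times B_n).$$
Suppose that $K$ is a number field, $S_1=S_f$, $G_f$ is non-compact and
$\Omega$ has piecewise smooth boundary. Then, for the height ball of radius $T$
in $Z_f$ in place of $B_n$, the ratio of the two sides is $1+O(T^{-\delta})$,
with $\delta>0$ independent of $\Omega$.
\end{Cor}

\subsubsection*{{\bf Equidistribution of translates of $H$-orbits}}
All of the above follows from the next result, which contains Theorems 1.8 and
1.9 of \cite{BO}. We write $\|\psi\|_\ell$ for the largest sup norm of the
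derivatives of $\psi$ of order $0,\dots,\ell$ along a fixed basis of the Lie
algebra of $G_\infty$.

\begin{Thm}\label{thtrans}
\begin{enumerate}
\item[(a)] For $\psi\in C_c(X)$, the integral $\int_Y\psi(yg)\,dy$ tends to
$\int_X\psi$ as $z_0g\to\infty$ in $Z$.
\item[(b)] Let $K$ be a number field. There are $\ell$ and $r>0$ such that, for
each compact open subgroup $U_f$ of $G_f$, all $U_f$-invariant
$\psi\in C_c^\infty(X)$ and all $g\in G$,
$$\Bigl|\int_Y\psi(yg)\,dy-\int_X\psi\Bigr|\ll_{U_f}
\|\psi\|_\ell\,\Ht(z_0g)^{-r}.$$
\end{enumerate}
\end{Thm}

\subsection{Guideline}
Section \ref{secmix} recalls mixing, and section \ref{secwave} proves the
wavefront property. Sections \ref{sectrans} and \ref{seccount} each establish
one inequality, from which the main terms follow. In sections \ref{seceffmix}
to \ref{seceffcount} we insert a rate of mixing into the same two
inequalities. The appendix treats height balls and depends only on section
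\ref{secwave}.

Besides basic facts on algebraic and arithmetic groups, we quote the Cartan
decomposition, strong approximation and the Howe--Moore theorem. For the error
terms we also quote the rate of mixing and the existence of Siegel sets. All of
these are inputs of \cite{BO} as well. We do not recover the finer estimate
$\vol(B(T))\asymp T^a(\log T)^b$ obtained in \cite{BO}, which the statements
above do not require.

\section{The mixing property}\label{secmix}

The group $G$ is a direct product of factors $G_i$, each of which is the group
of points of a simply connected, absolutely almost simple group over a local
field. We call $\Ga$ {\it irreducible} if $\Ga G_i$ is dense in $G$ for every
non-compact $G_i$.

By strong approximation (\cite[Theorem 7.12]{PR}, \cite{Pr}), the lattice
$\bG_{\mathcal O_S}$ is irreducible. So for any $\Ga$ and any non-compact
$G_i$, the closure $G'$ of $\Ga G_i$ is an open subgroup of finite index in
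$G$. The archimedean factors and the non-compact factors have no proper open
subgroup of finite index, so they all lie in $G'$. Hence $G'$ does not depend
on $i$, and $G'=G$ outside the exceptional case of the introduction. We assume
$G'=G$ until Remark \ref{remred}.

For $\varphi,\psi\in L^2(X)$ and $g\in G$, put
$$D_g(\varphi,\psi)=\int_X\varphi(x)\psi(xg)\,dx-\int_X\varphi\int_X\psi .$$
By irreducibility, the functions in $L^2(X)$ fixed by a non-compact $G_i$ are
constant. The Howe--Moore theorem \cite{HM} therefore takes the following form.

\begin{Thm}\label{thmix}
For $\varphi,\psi\in L^2(X)$, one has $D_g(\varphi,\psi)\to0$ as $g\to\infty$
in $G$.
\end{Thm}

\section{The wavefront property}\label{secwave}

Fix a $K$-embedding $\bG\subset{\bf SL}_N$ in which
$$\si(g)=JgJ\quad\text{for a matrix $J$ with }J^2=e .$$
To obtain one, start from any embedding $\iota$, send $g$ to
$\operatorname{diag}(\iota(g),\iota(\si g))$, and let $J$ exchange the two
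blocks. For a matrix $x$ over a local field, $|x|$ is the largest absolute
value of an entry.

\begin{Prop}\label{prowave}
There is a subset $F\subset G$ with $G=HF$ and a neighborhood $W$ of $e$ in $G$
with the following property. For all $g\in F$ and $w\in W$, there is $u\in G$
such that
$$wg\in Hgu\quad\text{and}\quad|u_v-e|\ll|w_v-e|\quad\text{for all }v\in S,$$
with a constant independent of $g$ and $w$.
\end{Prop}

It is enough to treat each place separately. For the rest of this section, we
therefore put $k=K_v$ and $G=\bG(k)$, and $H$ denotes $G^\si\cap\bH(k)$, an
open subgroup of finite index in $G^\si$.

Let $A$ be the group of $k$-points of a maximal $k$-split torus of $\bG$. It
need not be related to $\si$ in any way. After a change of basis, which alters
norms by bounded factors, the elements of $A$ are diagonal. The Cartan
decomposition (\cite[\S 4.4]{BT} when $k$ is non-archimedean) gives $G=C_0AC_0$
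for a compact set $C_0\subset G$. The squares have finite index in $k^\times$,
so after enlarging $C_0$ we have
\begin{equation}\label{eqcartan}
G=C_0\,\{a^2:a\in A\}\,C_0 .
\end{equation}

The first lemma expresses the classical fact that nearby involutions are
conjugate; compare \cite{Ri}.

\begin{Lem}\label{lemproper}
Let $M\subset G$ be a set on which $m^{-1}Jm$ is bounded. Then $M\subset HC$
for some compact set $C\subset G$.
\end{Lem}

\begin{proof}
It suffices to show that every sequence $m_n$ in $M$ has a subsequence
converging in $G^\si\ba G$. The involutions $s_n=m_n^{-1}Jm_n$ lie in the
closed set $JG$, so we may assume that they converge to an involution
$s\in JG$. Then $t_n=ss_n$ tends to $e$ in $G$, and $st_ns=t_n^{-1}$.

Since $2\neq0$ in $k$, squaring is a local homeomorphism of $G$ at $e$. So for
large $n$ we can write $t_n=r_n^2$ with $r_n\to e$. The elements $sr_ns$ and
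$r_n^{-1}$ tend to $e$ and have the same square, hence they are equal for large
$n$. It follows that $s_n=sr_n^2=r_n^{-1}sr_n$. Thus all the elements
$m_nr_n^{-1}$ conjugate $J$ to $s$. They lie in a single coset $G^\si m$, and
$G^\si m_n=G^\si mr_n$ converges.
\end{proof}

The second lemma replaces the polar decomposition. One can think of $m$ as the
midpoint of the segment from $g$ to $\si(g)$. This segment is also the starting
point of the building argument in \cite{BO2}.

\begin{Lem}\label{lemmid}
There is a compact set $C\subset G$ such that every coset in $H\ba G$ contains
an element $g$ with
$$g=m\,a\,c,\qquad\si(g)=m\,a^{-1}c',\qquad a\in A,\quad m,c,c'\in C.$$
\end{Lem}

\begin{proof}
Take any $g\in G$. By \eqref{eqcartan}, $\si(g)^{-1}g=c_1a^2c_2$ with
$c_1,c_2\in C_0$ and $a=\operatorname{diag}(a_i)\in A$. Put
$m=gc_2^{-1}a^{-1}$. Then
$$g=mac_2\quad\text{and}\quad\si(g)=ma^{-1}c_1^{-1}.$$
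Let $b=c_2Jc_1$; both $b$ and $b^{-1}$ are bounded independently of $g$. Since
$g^{-1}Jg=J\si(g)^{-1}g$, we have
$$m^{-1}Jm=ac_2\,(Jc_1a^2c_2)\,c_2^{-1}a^{-1}=aba .$$
This matrix is an involution, which means that $a^2ba^2=b^{-1}$. Therefore
$$(aba)_{ij}^2=b_{ij}\cdot a_i^2b_{ij}a_j^2=b_{ij}\,(b^{-1})_{ij},$$
and $m^{-1}Jm$ is bounded. By Lemma \ref{lemproper}, there is $h\in H$ such
that $hm$ lies in a fixed compact set. As $\si(h)=h$, we may replace $(g,m)$ by
$(hg,hm)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prowave}]
Let $F$ be the set of all $g$ of the form given in Lemma \ref{lemmid}, and let
$g=mac\in F$. Choose a system of positive roots $\alpha$ of $A$ with
$|\alpha(a)|\ge1$, and let $P$ and $P^-$ be the corresponding opposite minimal
parabolic subgroups of $G$. Only finitely many pairs $(P,P^-)$ occur, so we may
fix one. An entry $p_{ij}$ of $p\in P$ vanishes unless the character $a_i/a_j$
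is a (possibly empty) product of positive roots, and the reverse holds for
$P^-$. Hence
\begin{equation}\label{eqcontract}
|a^{-1}pa-e|\le|p-e|,\qquad|aqa^{-1}-e|\le|q-e|
\qquad(p\in P,\ q\in P^-).
\end{equation}

Consider the analytic map
$$\Phi_m:H\times P\times P^-\to G,\qquad
(h,p,q)\mapsto h\cdot mpm^{-1}\cdot\si(mqm^{-1}).$$
The image of its differential at the identity is
$\mathfrak h+\Ad(m)\mathfrak p+\si(\Ad(m)\mathfrak p^-)$. Since
$\xi+\si(\xi)\in\mathfrak h$ for every $\xi\in\mathfrak g$, this image contains
$\Ad(m)(\mathfrak p+\mathfrak p^-)=\mathfrak g$.

By the implicit function theorem, $\Phi_m$ has a local section that sends $e$
to $(e,e,e)$ and, locally in $m$, is analytic in both variables. As $m$ ranges
over a compact set, there is a fixed neighborhood $W$ of $e$ in which every $w$
can be written as
$$w=\Phi_m(h,p,q)\quad\text{with}\quad|p-e|,\ |q-e|\ll|w-e| .$$
Using $g=mac$ for the second factor of $\Phi_m$ and $\si(g)=ma^{-1}c'$ for the
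third, we get $wg=hgu$ with
$$u=c^{-1}(a^{-1}pa)\,c\cdot\si\bigl(c'^{-1}(aqa^{-1})\,c'\bigr).$$
By \eqref{eqcontract}, $|u-e|\ll|w-e|$.
\end{proof}

\section{Equidistribution of translates of $H$-orbits}\label{sectrans}

We return to the notation of the introduction. A {\it bump function} is a
non-negative $f\in C_c(G)$ of integral $1$. For $y=\Ga h\in Y$, define
$f_y\in C_c(X)$ by
\begin{equation}\label{eqfy}
f_y(\Ga g)=\sum_{\gamma\in\Ga}f(h^{-1}\gamma g),
\quad\text{so that}\quad
\int_Xf_y\,\psi=\int_Gf(w)\psi(yw)\,dw .
\end{equation}
For $U\subset G$, put $\osc_U(\psi)=\sup_{x\in X,\,u\in U}|\psi(xu)-\psi(x)|$.

The next lemma is the thickening argument of \cite{EM}, written as a
convolution. This form is familiar from the study of generalized matrix
coefficients; compare \cite[\S 5.3]{SV}.

\begin{Lem}\label{lemthick}
Let $g\in G$, and let $f$ be a bump function such that $wg\in HgU$ for all $w$
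in its support. Then for $\psi\in C_c(X)$,
$$\Bigl|\int_Y\psi(yg)\,dy-\int_X\psi\Bigr|\le
\osc_U(\psi)+\int_Y|D_g(f_y,\psi)|\,dy .$$
\end{Lem}

\begin{proof}
The function $I(g)=\int_Y\psi(yg)\,dy$ is left $H$-invariant. Hence
$|I(wg)-I(g)|\le\osc_U(\psi)$ for $w$ in the support of $f$. So $I(g)$ differs
by at most $\osc_U(\psi)$ from
$$\int_Gf(w)I(wg)\,dw=\int_Y\int_Xf_y(x)\psi(xg)\,dx\,dy
=\int_X\psi+\int_YD_g(f_y,\psi)\,dy .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thtrans}(a)]
We may assume $g\in F$. Given $\eps>0$, choose a neighborhood $U$ of $e$ with
$\osc_U(\psi)\le\eps$. By Proposition \ref{prowave}, one bump function $f$
satisfies the hypothesis of Lemma \ref{lemthick} for all $g\in F$. The
integrand $|D_g(f_y,\psi)|$ is at most $2\sup|\psi|$, and by Theorem
\ref{thmix} it tends to $0$ for each $y$. By dominated convergence its integral
tends to $0$.
\end{proof}

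\section{Counting and equidistribution}\label{seccount}

This step is the usual unfolding argument of \cite{DRS} and \cite{EM}. Let
$x_0$ be the base point of $Y\subset X$.

\begin{Lem}\label{lemcount}
Let $B$ and $U$ be as in the definition of $\partial_UB$, and let $f$ be a bump
function supported in $U$. Define $\beta$ on $Z$ by
$\beta(z_0g)=\int_Yf_{x_0}(yg)\,dy$. Then
$$|\#(z_0\Ga\cap B)-\vol(B)|\le\vol(\partial_UB)+\int_{BU}|\beta-1| .$$
\end{Lem}

\begin{proof}
For a Borel set $E\subset Z$, put $N_E(\Ga g)=\#(z_0\Ga g\cap E)$. The space
$(\Ga\cap H)\ba G$ fibers over both $X$ and $Z$, which gives
$$\int_XN_E\,f_{x_0}
=\int_{(\Ga\cap H)\ba G}{\bf 1}_E(z_0g)\,f_{x_0}(\Ga g)\,dg=\int_E\beta .$$
Let $B^+=BU$ and $B^-=\bigcap_{u\in U}Bu$. For $u\in U$ we have
$N_{B^-}(x_0u)\le N_B(x_0)\le N_{B^+}(x_0u)$. Integrating against $f(u)\,du$,
we obtain
$$\int_{B^-}\beta\le\#(z_0\Ga\cap B)\le\int_{B^+}\beta .$$
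The lemma follows, since $B^-\subset B\subset B^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}(a)]
Given $\eps>0$, choose $U$ with $\vol(\partial_UB_n)\le\eps\vol(B_n)$ for all
$n$, and a bump function supported in $U$. The function $\beta$ is bounded, and
by Theorem \ref{thtrans}(a) we have $|\beta-1|\le\eps$ outside a compact set.
Lemma \ref{lemcount} gives
$$|\#(z_0\Ga\cap B_n)-\vol(B_n)|\le\eps(2+\eps)\vol(B_n)+O_\eps(1).\qedhere$$
\end{proof}

The first assertion of Theorem \ref{thheight} now follows from Proposition
\ref{provol}. For the first assertion of Corollary \ref{corequi}, note that
\begin{equation}\label{eqprod}
\partial_{U'\times U''}(\Omega\times B)\subset
(\partial_{U'}\Omega\times BU'')\cup(\Omega U'\times\partial_{U''}B).
\end{equation}
As $U'$ shrinks, $\partial_{U'}\Omega$ decreases to the boundary of $\Omega$.
So the sequence $\Omega\times B_n$ is well-rounded.

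\section{Effective mixing}\label{seceffmix}

In sections \ref{seceffmix} and \ref{secefftrans}, and in the proofs of section
\ref{seceffcount}, $K$ is a number field. For $g\in G$, let $\|g\|$ be the
largest of the numbers $1$ and $|g_v|$, $v\in S$. We recall two known facts.

\begin{Thm}\label{theffmix}
There are $\ell\ge1$ and $\kappa>0$ such that, for each compact open subgroup
$U_f$ of $G_f$, all $U_f$-invariant $\varphi,\psi\in C_c^\infty(X)$ and all
$g\in G$,
$$|D_g(\varphi,\psi)|\ll_{U_f}\|g\|^{-\kappa}\,\|\varphi\|_\ell\,\|\psi\|_\ell .$$
\end{Thm}

For congruence subgroups, see \cite[\S 3]{GMO}. For an arbitrary $\Ga$ the
references are as follows. By Clozel's theorem \cite{Cl}, a non-compact factor
$G_i$ has no almost invariant vectors in $L^2_0(\bG_{\mathcal O_S}\ba G)$. This
property passes to ergodic finite covers \cite[Lemma 3.1]{KM2}, hence to
$L^2_0(X)$. For an almost simple group over a local field it implies the stated
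decay for $g\in G_i$ (\cite{CHH}, \cite[Chapter 5]{GN}, \cite[\S 3]{KM2}). That
bound involves only $L^2$-Sobolev norms along $G_i$ in the archimedean case,
and only $L^2$-norms and the group $U_f\cap G_i$ otherwise. These data are
unchanged by translations that commute with $G_i$, so for a general $g$ one
applies the bound to its largest component.

The second fact is a slight strengthening of the finiteness of the volume of
$Y$. For $y\in Y$, put $\rho(y)=\inf\{\|h\|:h\in H,\ y=\Ga h\}$.

\begin{Lem}\label{lemmoment}
There is $\eta>0$ with $\int_Y\rho(y)^\eta\,dy<\infty$.
\end{Lem}

\begin{proof}
Adding the missing infinite places to $S$ multiplies $H$ by a compact group, so
we may assume that $S$ contains them all. By reduction theory
(\cite[\S\S 12--13]{Bo}, \cite[Chapters 4--5]{PR}), $Y$ is covered by the
images of finitely many sets $h\,\omega A_tM\,h'$, where $h,h'\in H$ and
$\omega A_tM$ is a Siegel set. Here $\omega$ and $M$ are compact, and $A_t$ is
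defined by the inequalities $\alpha(a)\ge t$, $\alpha$ a simple root, in the
connected real group of a maximal $\mathbb Q$-split torus of the reductive
group $\operatorname{Res}_{K/\mathbb Q}\bH^0$. The Haar measure of the Siegel
set projects to at most a multiple of $\Delta(a)^{-1}da$ on $A_t$, where
$\Delta$ is the product of the positive roots with multiplicities. Thus
$$\int_Y\rho^\eta\ll\int_{A_t}\|a\|^\eta\,\Delta(a)^{-1}\,da .$$
Since $\bH^0$ has no non-trivial $K$-character, the simple roots are
coordinates on this torus, and each has a positive exponent in $\Delta$. So the
integral converges for small $\eta$.
\end{proof}

\section{Effective equidistribution of translates}\label{secefftrans}

Let $U'_f$ be a compact open subgroup of $G_f$. Rescale a smooth bump function
on $G_\infty$ and multiply it by the normalized characteristic function of
$U'_f$. For $0<\eps<1$ this gives a right $U'_f$-invariant bump function
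$f^\eps$ supported in $U_\eps U'_f$, whose derivatives of order at most $\ell$
are $O(\eps^{-p})$, with $p=\ell+\dim G_\infty$. For some $d>0$ independent of
$U'_f$, we have
\begin{equation}\label{eqnorm}
\|f^\eps_y\|_\ell\ll\eps^{-p}\rho(y)^d\qquad(y\in Y).
\end{equation}
Indeed, if $\gamma$ and $\gamma'$ both contribute to the sum \eqref{eqfy} at a
given point, then $h^{-1}\gamma\gamma'^{-1}h$ is bounded, so that
$\|\gamma\gamma'^{-1}\|\ll\|h\|^N$. The entries of the elements of $\Ga$ are
$S$-integers up to a fixed denominator, and they are bounded at the infinite
places outside $S$. So the number of $\gamma\in\Ga$ with $\|\gamma\|\le R$ is
at most polynomial in $R$, and \eqref{eqnorm} follows.

\begin{proof}[Proof of Theorem \ref{thtrans}(b)]
We may assume $g\in F$ and $\|\psi\|_\ell=1$. By Proposition \ref{prowave},
there are a compact open subgroup $U'_f\subset U_f$ and constants
$c,\eps_0>0$ such that Lemma \ref{lemthick} applies to $f^\eps$ and
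$U=U_{c\eps}U_f$ whenever $\eps\le\eps_0$. We have $\osc_U(\psi)\ll\eps$.

Put $\theta=\min(1,\eta/d)$. The trivial bound, Theorem \ref{theffmix} and
\eqref{eqnorm} give
$$|D_g(f^\eps_y,\psi)|\ll\min\bigl(1,\ \rho(y)^d\eps^{-p}\|g\|^{-\kappa}\bigr)
\le\rho(y)^\eta\,\bigl(\eps^{-p}\|g\|^{-\kappa}\bigr)^\theta .$$
By Lemmas \ref{lemthick} and \ref{lemmoment},
$$\Bigl|\int_Y\psi(yg)\,dy-\int_X\psi\Bigr|\ll
\eps+\bigl(\eps^{-p}\|g\|^{-\kappa}\bigr)^\theta .$$
The choice $\eps=\eps_0\|g\|^{-\kappa/2p}$ bounds this by a negative power of
$\|g\|$. This suffices, because $\Ht(z_0g)$ grows at most like a power of
$\|g\|$.
\end{proof}

\section{Effective counting and equidistribution}\label{seceffcount}

\begin{proof}[Proof of Theorem \ref{thmain}(b)]
Put $\nu=\vol(B_n)$, and apply Lemma \ref{lemcount} with $U=U_\eps U_f$ and
$f=f^\eps$, taking $U'_f=U_f$. By Theorem \ref{thtrans}(b) and \eqref{eqnorm},
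$|\beta-1|\ll\eps^{-p}\Ht^{-r}$ on $Z$. We have $\vol(B_nU)\ll\nu$, and
$\vol(B(R))\ll R^{b_2}$ by Proposition \ref{provol}. Splitting the integral at
height $R=\nu^{1/(b_2+r)}$ gives
$$\int_{B_nU}\Ht^{-r}\ll R^{b_2}+R^{-r}\nu\ll\nu^{1-\delta_1},
\qquad\delta_1=\frac r{b_2+r}.$$
Therefore
$$|\#(z_0\Ga\cap B_n)-\nu|\ll\eps^\lambda\nu+\eps^{-p}\nu^{1-\delta_1}.$$
Taking $\eps=\nu^{-\delta_1/(p+\lambda)}$ proves the claim with
$\delta=\lambda\delta_1/(p+\lambda)$.
\end{proof}

\begin{proof}[The error terms in Theorem \ref{thheight} and Corollary
\ref{corequi}]
By Proposition \ref{provol}, the balls $B(T)$ are effectively well-rounded and
have volume $\gg T^{b_1}$. So Theorem \ref{thmain}(b) gives Theorem
\ref{thheight}. For the corollary, apply Proposition \ref{provol} to $S_f$.
Since $\partial_{U_\eps}\Omega$ has measure $O(\eps)$, the inclusion
\eqref{eqprod} shows that the product sets are effectively well-rounded with
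$\lambda=1$. We conclude in the same way.
\end{proof}

\begin{Rmk}\label{remred}
Let $K$ be arbitrary again, and suppose that the group $G'$ of section
\ref{secmix} is smaller than $G$. Then all our results hold with $G$, $H$, $Z$
replaced by $G'$, $H'=H\cap G'$, $Z'=z_0G'$. Indeed, Theorems \ref{thmix} and
\ref{theffmix} and Lemma \ref{lemmoment} hold for these groups for the same
reasons as before. In Proposition \ref{prowave}, write $H$ as a finite union of
cosets $H'h_j$ and replace $F$ by $G'\cap\bigcup_jh_jF$. Finally, $Z$ is
covered by finitely many translates of any $G'$-orbit $O$. So
$\vol(B(T)\cap O)\asymp\vol(B(T))$ by Proposition \ref{provol}(b), and that
proposition passes to $O$.

If $Z'=Z$, then $[G:G']=[H:H']$, the measure $\vol$ is unchanged, and Theorems
\ref{thmain} and \ref{thheight} hold exactly as stated. If $Z'\ne Z$, then
Theorem \ref{thmain} is false for $Z$: the sets $B(T)\setminus Z'$ are
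well-rounded, their volumes tend to infinity, and they miss $z_0\Ga$. This
happens for $\bG={\bf SL}_1(D)$ and $S=\{\infty,p\}$, when $D$ is an indefinite
rational quaternion algebra ramified at $p$ and $\Ga$ is a principal congruence
subgroup of level a high power of $p$. Lemma 8.4 of \cite{BO} should be read
with this exception in mind.
\end{Rmk}

\section{Appendix: Volume of balls}

Here $K$ is any global field of characteristic not $2$, and $S$ is any finite
set of places for which $G$ is non-compact. Put $V(T)=\vol(B(T))$, for some
invariant measure $\vol$ on $Z$.

\begin{Prop}\label{provol}
There are $b_1,b_2>0$ such that, for $T$ large:
\begin{enumerate}
\item[(a)] $V(T)\gg T^{b_1}$;
\item[(b)] $V(2T)\ll V(T)$, and consequently $V(T)\ll T^{b_2}$;
\item[(c)] the balls $B(T)$ form an effectively well-rounded family.
\end{enumerate}
\end{Prop}

\begin{proof}[Proof of (a)]
We use a unipotent flow, as in the appendix of \cite{BO}. Choose $v\in S$ with
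$\bG(K_v)$ non-compact, and a non-trivial one-parameter unipotent subgroup
$u(t)$, $t\in K_v$. Since $\bG$ is almost $K$-simple, it acts on $\bZ$ with
finite kernel, and $Z_v=z_0\bG(K_v)$ is Zariski dense in $\bZ$. So the largest
degree $n$ of the polynomials $t\mapsto z_vu(t)$, $z\in Z$, is positive.

Take a compact set $\Omega\subset Z$ of positive volume on which the
coefficient of $t^n$ does not vanish. Then $\Ht(zu(t))\asymp|t|^n$ for
$z\in\Omega$ and $|t|$ large. In particular there is $t_0$ such that
$\Omega u(t)\cap\Omega=\emptyset$ for $|t|\ge t_0$. A $t_0$-separated subset of
the disc $|t|\le R$ thus yields disjoint translates of $\Omega$ of height
$O(R^n)$, and its size can be taken to be at least a fixed positive power of
$R$.
\end{proof}

\begin{proof}[Proof of (b)]
We claim that for each $v\in S$ there is a finite set $E_v\subset\bG(K_v)$ such
that every $z\in Z_v$ of large norm satisfies $\|zx\|\le\frac12\|z\|$ for some
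$x\in E_v$. A point of large height has a component of large norm. So the claim
implies that $B(2T)$ is covered by a bounded number of translates of $B(T)$,
which gives (b).

Write $z=z_0g$ with $g=mac$ as in Lemma \ref{lemmid}. The entries of
$\si(g)^{-1}g$ are regular functions on $\bH^0\ba\bG$, which is a finite cover
of $\bZ$. They are therefore roots of monic polynomials whose coefficients are
polynomials in $z$. Since $\si(g)^{-1}g=c'^{-1}a^2c$, we get $|a|\ll\|z\|^n$
for a fixed $n$.

For $0\le t\le1$, choose $a_t\in A$ such that $|\chi(a_t)|\asymp|\chi(a)|^t$
for each algebraic character $\chi$, with constants depending only on $\chi$.
To do this, identify $A$ with a power of $K_v^\times$ and round each
coordinate. Take a basis of $\bV(K_v)$ in which $A$ acts by characters
$\chi_i$, and let $w_i$ be the coordinates of the bounded vector $z_0m$. The
coordinates of $zc^{-1}=z_0ma$ are $w_i\chi_i(a)$. So those of
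$zc^{-1}a_t^{-1}$ have size comparable to
$$|w_i|\,|\chi_i(a)|^{1-t}=|w_i|^t\,|w_i\chi_i(a)|^{1-t}\ll\|z\|^{1-t}.$$

Take $t=L/\log\|z\|$, so that $\|z\|^{1-t}=\exp(-L)\|z\|$. For a large enough
constant $L$ we get $\|zc^{-1}a_t^{-1}\|\le\frac14\|z\|$. Moreover
$|a_t|\ll|a|^t\ll\exp(nL)$, so $c^{-1}a_t^{-1}$ stays in a fixed compact subset
of $\bG(K_v)$. Cover this subset by finitely many sets $xW$, where $W$ is a
symmetric neighborhood of $e$ whose elements change norms by a factor at most
$2$. These elements $x$ form the required set $E_v$.
\end{proof}

For (c) we need a standard sublevel estimate; compare \cite[\S 3]{KM1}. Let
$\mathcal E$ be a finite dimensional normed space of real analytic functions on
the connected Lie group $G_\infty$. Let $W$ be a compact neighborhood of $e$,
and let $\mu$ be a Haar measure. Then there is $\lambda>0$ such that
\begin{equation}\label{eqsub}
\mu\{u\in W:|P(u)|\le\eps\|P\|\}\ll\eps^\lambda
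\qquad(P\in\mathcal E\setminus\{0\},\ \eps>0).
\end{equation}
Indeed, for $\|P\|=1$ and $u\in W$, some derivative $\partial_1^jP(u)$ is
non-zero in suitable local coordinates, and it stays away from zero near the
pair $(P,u)$. If $j=0$, the set in question is locally empty for small $\eps$.
If $j\geq1$, we use Fubini's theorem and the fact that a function of one
variable with $|\varphi^{(j)}|\gg1$ on an interval satisfies $|\varphi|\le\eps$
only on a set of length $O(\eps^{1/j})$. The set of pairs $(P,u)$ is compact,
and \eqref{eqsub} follows.

\begin{proof}[Proof of (c)]
Write $\Ht=\Ht_\infty\Ht_f$. The function $\Ht_f$ is invariant under a compact
open subgroup $U_f$. If $\Ht_\infty$ is constant on $Z_\infty$, in particular
in positive characteristic, then $\partial_{U_\eps U_f}B(T)$ is empty. Assume
that it is not constant. The elements of $U_\eps$ multiply heights by
$1+O(\eps)$. In view of (b), it is enough to show that for $\eps\le\frac12$ the
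shell
$$\Sigma=\{z\in Z:|\Ht(z)^2-T^2|\le\eps T^2\}$$
has volume $O(\eps^\lambda V(T))$.

For $z\in Z_\infty$ and $u\in G_\infty$, put $P_z(u)=\Ht_\infty(zu)^2$. These
functions are polynomials of bounded degree in the entries of $u$, and they are
left translates of one another. Together with the constants, they span a finite
dimensional representation $\mathcal E$ of the semisimple group $G_\infty$.
Choose an invariant complement $\mathcal E_0$ to the constants. Then
$P_z=c_0+Q_z$, where $Q_z\in\mathcal E_0$ is non-zero and the constant $c_0$
does not depend on $z$. It follows that
\begin{equation}\label{eqfar}
\|P_z-s\|\gg\|Q_z\|\gg\Ht_\infty(z)^2
\qquad(z\in Z_\infty,\ s\in\mathbb R).
\end{equation}
The second inequality holds for large $z$ because
$Q_z(e)=\Ht_\infty(z)^2-c_0$, and on compact sets by continuity.

Now let $z=(z_\infty,z_f)\in Z$ and $s=T^2/\Ht_f(z_f)^2$. For $u\in W$, the
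condition $zu\in\Sigma$ reads $|P_{z_\infty}(u)-s|\le\eps s$. If it holds for
some $u\in W$, then $\Ht(z)<c_1T$ for a fixed $c_1$, and
$s\asymp\Ht_\infty(z_\infty)^2$. By \eqref{eqfar} and \eqref{eqsub}, the set of
such $u$ has measure $O(\eps^\lambda)$. The invariance of $\vol$, Fubini's
theorem and (b) give
$$\mu(W)\vol(\Sigma)=\int_Z\mu\{u\in W:zu\in\Sigma\}\,dz
\ll\eps^\lambda V(c_1T)\ll\eps^\lambda V(T).\qedhere$$
\end{proof}

\end{document}
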